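\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\bd}{\partial}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Euc}{\mathbb{E}}
\renewcommand{\setminus}{-}
\DeclareMathOperator{\CAT}{CAT}
\newcommand{\Sierpinski}{Sierpi{\'n}ski}
\newcommand{\Swiatkowski}{{\'{S}}wi{\k{a}}tkowski}

\begin{document}

\title[Half-spaces and Menger boundaries]{Half-spaces and Menger boundaries of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haulmark, Hruska, and Sathaye showed that a Coxeter group with nerve $K_n$ has \Sierpinski\ carpet boundary when $n=4$ and Menger curve boundary when $n\ge5$. Their proof rests on the classification of $1$--dimensional boundaries of groups with isolated flats. We give a direct proof that uses neither that classification, nor splittings, nor relative hyperbolicity. A single argument with small half-spaces shows that the boundary is connected, locally connected, and without local cut points. A dihedral symmetry then produces a nonplanar graph.
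\end{abstract}

\maketitle

\section{Introduction}

The Menger curve is the typical boundary of a word hyperbolic group \cite{Cha95,DGP11}. To recognize it one must know that the boundary is locally connected and has no local cut points, and for hyperbolic groups general theorems decide both matters. For $\CAT(0)$ groups even local connectivity can fail, and it can do so for one-ended groups with isolated flats \cite{MR99}. This contrast led to the following question, recorded in \cite{HHS}.

\begin{quest}[Ruane]
Can the Menger curve be a visual boundary of a $\CAT(0)$ group that is not hyperbolic?
\end{quest}

Haulmark, Hruska, and Sathaye answered it with the theorem below. The purpose of this article is to give a simpler proof.

\begin{thm}[\cite{HHS}]
\label{thm:Main}
Suppose that the nerve of the Coxeter system $(W,S)$ is the $1$--dimensional complex $K_n$.
\begin{enumerate}
\item When $n=3$, the visual boundary of $W$ is a circle, and $W$ is a reflection group of $\Euc^2$ or $\Hyp^2$.
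\item When $n=4$, the visual boundary is a \Sierpinski\ carpet. Moreover $W$ acts by reflections on a convex subset of $\Hyp^3$, and a convex polytope, possibly with ideal vertices, is a fundamental chamber.
\item When $n\ge5$, the visual boundary is a Menger curve.
\end{enumerate}
\end{thm}

The hypothesis says that $|S|=n$, that the order $m_{st}$ of $st$ is always finite, and that any three generators generate an infinite group. It holds whenever $3\le m_{st}<\infty$ for all $s\ne t$, but labels equal to $2$ are allowed as well. We work with the boundary of the Davis--Moussong complex $\Sigma$. Any other $\CAT(0)$ model gives the same space (Remark~\ref{rem:WellDefined}).

The proof in \cite{HHS} starts from Haulmark's theorem \cite{Hau18}, which leaves only the circle, the carpet, and the Menger curve as candidates. That theorem depends on the local connectivity theorem of Hruska--Ruane \cite{HR} and on a study of local cut points in Bowditch boundaries, with a separate analysis of points in boundaries of flats. To exclude the carpet for $n\ge5$, the authors of \cite{HHS} identify peripheral circles using \cite{Cap09,Tra13,Bow01}, and then assemble a $K_5$ by means of a relative embedding theorem for carpets.

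None of these results is used here. Instead we check the classical conditions of Whyburn and Anderson directly. The key observation is that if $G$ is a proper subgroup of $W$ and $s\in S$, then there is a generator $u$ such that neither $u$ nor $sus$ lies in $G$. It implies that the two ends of any distant edge of $\Sigma$ are adjacent to visually small half-spaces whose walls meet. Chaining these half-spaces along edge paths gives connectivity, local connectivity, and the absence of local cut points all at once (Section~\ref{sec:Caps}). For $n\ge5$, three circles that surround a common $2$--cell, joined by rotated copies of three arcs, form a nonplanar graph, and a single reflection moves this graph into any given open set. The action on $\Hyp^3$ comes from linear algebra in place of Andreev's theorem.

Beyond textbook material and the theorems of Whyburn and Anderson, our identification of $\bd\Sigma$ has one input: a piecewise Euclidean $\CAT(0)$ PL $3$--manifold has boundary $S^2$ \cite{DJ91}. As in \cite{HHS}, it serves only to show planarity when $n=4$.

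\subsection{Related Work and a Question}

Benakli \cite{Ben92} treated some hyperbolic cases of Theorem~\ref{thm:Main}. Right-angled Coxeter groups with Menger boundary are studied in \cite{DHW23,Dan}, and Danielski--Kapovich--\Swiatkowski\ \cite{DKS} determine all hyperbolic Coxeter groups with carpet or Menger boundary. These papers obtain the local topology of the boundary from general structure theorems.

Several of our steps adapt known ideas. The use of reflections to study an invariant partition of the boundary into connected sets comes from work of Bourdon--Kleiner on hyperbolic Coxeter groups \cite[\S5]{BK13}; see also \cite{DKS}. Proposition~\ref{prop:Tree} is a simple case of the Whitehead graph arguments of Otal and Cashen--Macura \cite{Ota92,CM11}. The geometry in Section~\ref{sec:Davis} is essentially known from the theory of isolated flats, through work of Wise (see \cite{Hru04}), Caprace \cite{Cap09}, and Hruska--Kleiner \cite{HK05}. Proposition~\ref{prop:Shrink} is a case of the $\pi$--convergence of Papasoglu--Swenson \cite{PS09}. Moving one nonplanar graph into every open set is the strategy of Kapovich--Kleiner \cite{KK00}, and our convex subset of $\Hyp^3$ is the imaginary cone of Kac and Dyer \cite{Dye}. In each instance we prove what we need.

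Our chains of half-spaces exist because any two walls adjacent to a vertex cross. This remains true for higher dimensional nerves with complete $1$--skeleton, which suggests the following.

\begin{quest}
If every $m_{st}$ is finite, must $\bd\Sigma$ be locally connected?
\end{quest}

\section{Colorings of compacta and trees}
\label{sec:Colorings}

This section collects the point-set topology that we need. A \emph{local cut point} is a point whose removal disconnects one of its connected open neighborhoods.

\begin{thm}[Whyburn \cite{Why58}, Anderson \cite{And58}]
\label{thm:Curves}
Let $X$ be a $1$--dimensional compact metric space that is connected, locally connected, and without local cut points. If $X$ is planar, it is homeomorphic to the \Sierpinski\ carpet. If no nonempty open subset of $X$ is planar, it is homeomorphic to the Menger curve.
\end{thm}

By a \emph{coloring} of a space we mean a continuous map to $\{0,1\}$.

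\begin{prop}
\label{prop:Criterion}
Let $X$ be a metric space without isolated points. Suppose that whenever $U$ is open and $\xi\in U$, there is a neighborhood $U'\subseteq U$ of $\xi$ such that each coloring of $U\setminus\{\xi\}$ is constant on $U'\setminus\{\xi\}$. Then $X$ is locally connected and has no local cut points.
\end{prop}

\begin{proof}
Since $\xi$ is not isolated, each coloring of $U$ is constant on $U'$. Call two points of $U$ equivalent if no coloring of $U$ distinguishes them. The equivalence classes are open, and hence also closed in $U$. A coloring of a class therefore extends to $U$, so each class is connected. Thus $X$ is locally connected. Furthermore each coloring of $U\setminus\{\xi\}$ extends continuously over $\xi$, so if $U$ is connected then so is $U\setminus\{\xi\}$.
\end{proof}

\begin{prop}
\label{prop:Tree}
Let $M$ be a locally finite tree without leaves, let $\omega\in\bd M$, and let $f$ be a coloring of $\bd M\setminus\{\omega\}$. Suppose that any two adjacent edges lie on a line that either ends at $\omega$ or has both ends of the same color. Then $f$ is constant.
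\end{prop}

\begin{proof}
Root $M$ at $\omega$, and let $E_x$ be the set of ends descending from the vertex $x$. If $y$ and $y'$ are distinct children of $x$, the hypothesis gives points of $E_y$ and $E_{y'}$ with the same color. So if $f$ is nonconstant on $E_x$, it is nonconstant on $E_y$ for some child $y$. Repeating this step would lead to an end other than $\omega$ at which $f$ is discontinuous. Hence $f$ is constant on each $E_x$, and any two ends other than $\omega$ lie in a common $E_x$.
\end{proof}

\section{Planes and walls in the Davis--Moussong complex}
\label{sec:Davis}

From now on $(W,S)$ has nerve $K_n$ with $n\ge3$. The main result of this section is Proposition~\ref{prop:Angle}, which determines where boundary points can subtend an angle less than $\pi$. We begin by recalling some standard facts, for which we refer to \cite{Dav08,BH99}.

The complex $\Sigma$ has vertex set $W$, a unit edge labeled $s$ joining $w$ to $ws$ for each $s\in S$, and a regular Euclidean $2m_{st}$--gon, called a \emph{face}, for each coset $w\langle s,t\rangle$. Thus any two edges at a vertex lie in a common face. The complex is $\CAT(0)$ by Moussong's theorem, and $W$ acts on it properly and cocompactly. For $T\subseteq S$ the subcomplex $\Sigma_T$ spanned by $\langle T\rangle$ is convex and is the Davis--Moussong complex of $\langle T\rangle$, and $\Sigma_T\cap\Sigma_{T'}=\Sigma_{T\cap T'}$. We write $o$ for the identity vertex and $D$ for the largest diameter of a face. Note that $m_{st}=m_{su}=2$ is impossible for $t\ne u$, since $\langle s,t,u\rangle$ is infinite.

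\begin{defn}[Standard planes]
\label{defn:Planes}
A \emph{standard plane} is a translate of some $\Sigma_T$ with $|T|=3$. Each face lies in $n-2$ standard planes, two faces with a common edge lie in a standard plane, and two distinct standard planes meet in at most one closed cell.

The infinite triangle group $\langle T\rangle$ is a cocompact reflection group of $\Euc^2$ or $\Hyp^2$. In the first case $\Sigma_T$ is isometric to $\Euc^2$, and in the second it is equivariantly quasi-isometric to $\Hyp^2$. So the boundary of a standard plane $P$ is a circle, on which the stabilizer of any face of $P$ acts, up to conjugacy, as the usual dihedral group.
\end{defn}

\begin{defn}[Walls and caps]
\label{defn:Walls}
A \emph{reflection} is a conjugate $r$ of a generator, and its fixed set $M=M_r$ is a \emph{wall}. This is a convex tree of valence $n-1$, whose vertices are midpoints of edges of $\Sigma$ and whose edges bisect faces. Since $M$ meets edges at right angles and avoids vertices, a geodesic with an initial segment in $M$ stays in $M$. The wall bounds two closed convex half-spaces, and we call their visual boundaries the \emph{caps} of $M$. The two caps are closed, cover $\bd\Sigma$, are exchanged by $r$, and intersect in $\bd M$, which is the fixed set of $r$ in $\bd\Sigma$.

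If $M$ bisects a face of a standard plane $P$, then $r$ preserves $P$ and $M\cap P$ is a line. Each cap of $M$ meets $\bd P$ in a closed half-circle joining the ends of this line.
\end{defn}

\begin{prop}
\label{prop:Intersections}
If $A$ and $A'$ are convex subcomplexes of $\Sigma$, then $\bd A\cap\bd A'=\bd(A\cap A')$. Moreover, for each $R$ there is $L$ such that no geodesic of length $L$ lies within distance $R$ of two distinct standard planes.
\end{prop}

\begin{proof}
Suppose a geodesic of length $\ell$ lies within distance $R$ of $A$ but misses $A$. Its nearest point projection to $A$ is a path of length at most $\ell$, which lies in the $1$--skeleton because interiors of faces are open in $\Sigma$. Midpoints of adjacent edges are at distance at most $\lambda=\max\cos(\pi/2m_{st})<1$. Cutting corners, we see that the ends of the projected path are at distance at most $\lambda\ell+2$. Hence $\ell-2R\le\lambda\ell+2$. It follows that every geodesic of length $\ell_R=(2R+3)/(1-\lambda)$ within distance $R$ of $A$ meets $A$.

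By convexity, a ray toward a point of $\bd A$ therefore lies eventually in $A$, which gives the first claim. Likewise a geodesic of length $2\ell_R+D+1$ within distance $R$ of two standard planes has a subsegment of length $D+1$ in both, so the planes are equal.
\end{proof}

In particular, distinct standard planes have disjoint boundaries.

\begin{prop}
\label{prop:Flat}
Let $Q\subseteq\Sigma$ be isometric to $\Euc^2$ or to a convex Euclidean sector. Then the set $Q'$ of points of $Q$ at distance more than $2D$ from its sides lies in a standard plane.
\end{prop}

\begin{proof}
The $1$--skeleton contains no disc, so it is nowhere dense in $Q$. Thus the faces whose interiors meet $Q'$ form a connected subcomplex $A$ containing $Q'$. Let $v$ be a vertex of $A$. A face at $v$ misses the sides of $Q$, so by invariance of domain it lies in $Q$ as soon as its interior meets $Q$. Hence a neighborhood of $v$ in $Q$ is tiled by faces. Their angles at $v$ lie in $[\pi/2,\pi)$ and sum to $2\pi$, and no two squares share an edge, so there are exactly three of them. The labels on their edges form a triple $T(v)$, which is determined by any two of the three faces. Therefore $T(v)$ is the same at both ends of each edge of $A$. So it is a constant triple $T$, and $A$ lies in a translate of $\Sigma_T$.
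\end{proof}

For $\eta,\zeta\in\bd\Sigma$ let $\angle(\eta,\zeta)=\sup_x\angle_x(\eta,\zeta)$. We use the following facts from \cite[II.9.2, 9.5, 9.8, 9.9]{BH99}, where continuity refers to the cone topology on $\Sigma\cup\bd\Sigma$. The angle $\angle_x(\eta,\zeta)$ is continuous for fixed $x$ and upper semicontinuous in all three variables. The function $\angle$ is a lower semicontinuous metric. As $x$ moves along a ray toward $\eta$ or $\zeta$, the angle $\angle_x(\eta,\zeta)$ does not decrease. Finally, if $\angle_x(\eta,\zeta)=\angle(\eta,\zeta)<\pi$, then the rays $[x,\eta)$ and $[x,\zeta)$ bound a flat sector.

\begin{prop}
\label{prop:Angle}
If $0<\angle(\eta,\zeta)<\pi$, then $\eta$ and $\zeta$ lie in the boundary of a single standard plane.
\end{prop}

\begin{proof}
Put $\theta=\angle(\eta,\zeta)$ and $R=1+2D/\sin(\theta/2)$, and take $L$ from Proposition~\ref{prop:Intersections}. Say that a standard plane \emph{fits} $x$ if the initial segments of length $2L$ of $[x,\eta)$ and $[x,\zeta)$ lie within distance $R$ of it.

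We claim that there is $\delta>0$ such that each $x$ with $\angle_x(\eta,\zeta)>\theta-\delta$ is fitted by a standard plane. If not, choose unfitted points $x_k$ with $\angle_{x_k}(\eta,\zeta)\to\theta$. After passing to a subsequence, there are $g_k\in W$ such that $g_k(x_k,\eta,\zeta)$ converges to some $(x',\eta',\zeta')$ with $x'\in\Sigma$. Semicontinuity gives
\[
 \theta\le\angle_{x'}(\eta',\zeta')\le\angle(\eta',\zeta')\le\theta.
\]
So $[x',\eta')$ and $[x',\zeta')$ bound a flat sector of angle $\theta$. By Proposition~\ref{prop:Flat} it lies within distance $R-1$ of a standard plane $P'$. Then $g_k^{-1}P'$ fits $x_k$ for large $k$, a contradiction.

Now fix $x$ with $\angle_x(\eta,\zeta)>\theta-\delta$ and a standard plane $P$ that fits it. The points at distance $L,2L,\dots$ along $[x,\zeta)$ satisfy the same inequality, and planes fitting consecutive points coincide by the choice of $L$. Thus $P$ fits all of them, and $\zeta\in\bd P$. In the same way $\eta\in\bd P$.
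\end{proof}

\begin{rem}
\label{rem:WellDefined}
Propositions \ref{prop:Intersections} and \ref{prop:Flat} show that the flat planes of $\Sigma$ are standard and that $\Sigma$ has isolated flats. So by \cite[Thm.~1.2.2]{HK05}, every $\CAT(0)$ space on which $W$ acts geometrically has boundary homeomorphic to $\bd\Sigma$. This justifies speaking of the visual boundary of $W$, and plays no other role.
\end{rem}

\section{Chains of small caps}
\label{sec:Caps}

In this section we assume that $n\ge4$. Our goal is to show that $\bd\Sigma$ is connected, locally connected, and without local cut points. We first find a supply of small caps.

\begin{prop}
\label{prop:Shrink}
Suppose the vertices $w_k$ and $w_k^{-1}$ converge to boundary points $\xi$ and $\eta$ respectively. Let $H\subseteq\bd\Sigma$ be a compact set with $\angle(\eta,\zeta)=\pi$ for all $\zeta\in H$. Then each neighborhood of $\xi$ contains $w_kH$ for all large $k$.
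\end{prop}

\begin{proof}
By compactness it suffices to show that $w_k\zeta_k\to\xi$ whenever $\zeta_k\to\zeta$ in $H$. Given $\epsilon>0$, choose $x$ with $\angle_x(\eta,\zeta)>\pi-\epsilon$. For large $k$ we have
\[
 \angle_{w_kx}(o,w_k\zeta_k)=\angle_x(w_k^{-1},\zeta_k)>\pi-\epsilon.
\]
So for $y$ on the ray $[w_kx,w_k\zeta_k)$, the comparison angle at $o$ between $w_kx$ and $y$ is less than $\epsilon$. Letting $y$ go to infinity, we find that $[o,w_kx]$ and $[o,w_k\zeta_k)$ are at most $\epsilon t$ apart at time $t$. Since $w_kx\to\xi$ and $\epsilon$ is arbitrary, $w_k\zeta_k\to\xi$.
\end{proof}

Let $U\subseteq\bd\Sigma$ be open. A wall is \emph{$U$--small} if one of its caps lies in $U$. An edge $\{w,ws\}$ is \emph{$U$--good} if there is $u\in S$ such that both $wM_u$ and $wsM_u$ are $U$--small. The next proposition is the heart of the proof.

\begin{prop}
\label{prop:Good}
Each $\xi\in U$ has a neighborhood in $\Sigma\cup\bd\Sigma$ in which all edges are $U$--good.
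\end{prop}

\begin{proof}
Otherwise there are edges $\{w_k,w_ks\}$ that are not $U$--good, with $s$ fixed, $w_k\to\xi$, and $w_k^{-1}$ converging to some $\eta\in\bd\Sigma$. Partition $\bd\Sigma$ into the boundary circles of the standard planes and the remaining single points. This partition is $W$--invariant. Let $Z$ be the member containing $\eta$, and let $G$ be its stabilizer.

The subgroup $G$ is proper. Indeed, $W$ preserves no standard plane, because it is transitive on vertices and $n\ge4$. It fixes no boundary point, because a nontrivial rotation of a face moves every ray from the center of that face. Consequently there is $u\in S$ with
\[
 u\notin G\qquad\text{and}\qquad sus\notin G.
\]
If $s\notin G$ take $u=s$, and otherwise take any generator outside $G$.

A reflection $r\notin G$ fixes no point of $Z$. As $Z$ is connected, some cap $H$ of $M_r$ is disjoint from $Z$. By Proposition~\ref{prop:Angle} every point of $H$ is at angle $\pi$ from $\eta$, so $w_kH\subseteq U$ for large $k$ by Proposition~\ref{prop:Shrink}. Taking $r=u$ and $r=sus$, we find that $w_kM_u$ and $w_ksM_u$ are eventually $U$--small, a contradiction.
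\end{proof}

In particular every nonempty open subset of $\bd\Sigma$ contains a cap, so $\bd\Sigma$ has no isolated points.

\begin{prop}
\label{prop:WallColor}
Let $H$ be a cap of a wall $M$, and let $\xi\in\bd\Sigma$. Every coloring of $H\setminus\{\xi\}$ is constant on $\bd M\setminus\{\xi\}$.
\end{prop}

\begin{proof}
Choose an end $\omega$ of $M$ as follows. If $\xi\in\bd M$, let $\omega=\xi$. If not, but $\xi$ lies in the boundary of a standard plane $P_0$ meeting $M$, let $\omega$ be an end of the line $M\cap P_0$. (There is at most one such $P_0$.) In the remaining case $\omega$ is arbitrary.

Two adjacent edges of $M$ bisect faces with a common edge, so they lie on the line $M\cap P$ for some standard plane $P$. If $\xi\in\bd P$, this line ends at $\omega$. If $\xi\notin\bd P$, its ends are joined by the half-circle $H\cap\bd P$ and have the same color. By Proposition~\ref{prop:Tree} the coloring is constant on $\bd M\setminus\{\omega\}$. This set is dense in $\bd M$, since $M$ has valence at least three.
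\end{proof}

\begin{prop}
\label{prop:Peano}
The space $\bd\Sigma$ is connected and locally connected and has no local cut points.
\end{prop}

\begin{proof}
We verify the hypothesis of Proposition~\ref{prop:Criterion} for an open set $U$ and a point $\xi\in U$. Let $c_\zeta$ denote the ray from $o$ to $\zeta$, and for $t>0$ put
\[
 U'=\bigl\{\,\zeta\bigm| d\bigl(c_\zeta(t),c_\xi(t)\bigr)<1\,\bigr\}.
\]
The unit ball about $c_\xi(t)$ together with the subrays $c_\zeta[t,\infty)$ for $\zeta\in U'$ is a connected set. The edges of all faces meeting this set form a connected graph $\Gamma$, which accumulates at every point of $U'$. By convexity of the metric, $\Gamma\cup U'$ shrinks to $\xi$ as $t\to\infty$. Using Proposition~\ref{prop:Good}, fix $t$ so large that $U'\subseteq U$ and every edge of $\Gamma$ is $U$--good.

Let $f$ be a coloring of $U\setminus\{\xi\}$. By Proposition~\ref{prop:WallColor} each $U$--small wall $M$ has a color, namely the value of $f$ on $\bd M\setminus\{\xi\}$. \emph{Two $U$--small walls that bisect a common face have the same color.} Indeed that face lies in $n-2\ge2$ standard planes, so it lies in one, say $P$, with $\xi\notin\bd P$. The two caps contained in $U$ meet $\bd P$ in two closed half-circles. These intersect, so their union is a connected subset of $U\setminus\{\xi\}$ that meets the boundaries of both walls.

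For a vertex $w$ of $\Gamma$, any two of the walls $wM_u$ with $u\in S$ bisect a common face. So the $U$--small ones among them have a common color, which we assign to $w$. The walls $wM_u$ and $wsM_u$ also bisect a common face (they coincide if $u=s$). Thus the ends of a $U$--good edge have the same color, and all vertices of $\Gamma$ have a single color.

Finally let $\zeta\in U'\setminus\{\xi\}$, and let $O\subseteq U\setminus\{\xi\}$ be an open neighborhood of $\zeta$ on which $f$ is constant. By Proposition~\ref{prop:Good} some edge of $\Gamma$ is $O$--good, so the color of $\Gamma$ is $f(\zeta)$. Hence $f$ is constant on $U'\setminus\{\xi\}$, as required.

When $U=\bd\Sigma$, the same argument applies with $U'=\bd\Sigma$ and $\Gamma$ the whole $1$--skeleton. It shows that the dense subset $\bd\Sigma\setminus\{\xi\}$ is connected, and so $\bd\Sigma$ is connected.
\end{proof}

\section{Proof of the main theorem}

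The case $n=3$ is the classical fact recalled in Definition~\ref{defn:Planes}, so assume that $n\ge4$. A metric sphere about $o$ meets each face in a closed set with empty interior, and therefore has dimension at most $1$. The same bound holds for the compact metrizable space $\bd\Sigma$, which is the inverse limit of these spheres (see \cite{Eng95}). Since $\bd\Sigma$ contains a circle, its dimension is $1$. In view of Theorem~\ref{thm:Curves} and Proposition~\ref{prop:Peano}, the three propositions below complete the proof of Theorem~\ref{thm:Main}.

\begin{prop}
If $n\ge5$, then no nonempty open subset of $\bd\Sigma$ is planar.
\end{prop}

\begin{proof}
Choose generators $s,t$ with $m=m_{st}\ge3$ and three further generators $a_1,a_2,a_3$. Put
\[
 C_i=\bd\Sigma_{\{s,t,a_i\}}\qquad\text{and}\qquad Y_{ij}=\bd\Sigma_{\{s,t,a_i,a_j\}}.
\]
These sets are invariant under $\langle s,t\rangle$. By Proposition~\ref{prop:Intersections} the circles $C_i$ are disjoint, and for distinct $i,j,k$ we have $Y_{ij}\cap Y_{ik}=C_i$ and $Y_{ij}\cap C_k=\emptyset$. By Proposition~\ref{prop:Peano} each $Y_{ij}$ is a locally connected continuum, and so is path connected.

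Represent boundary points by rays from the center of the face $\Sigma_{\{s,t\}}$. The walls through the center cut the circle of directions into $2m$ closed arcs. Let $\Delta\subseteq\bd\Sigma$ consist of the rays whose directions lie in one chosen arc. The $2m$ translates of $\Delta$ under $\langle s,t\rangle$ are closed and cover $\bd\Sigma$. Two of them meet only if they are adjacent, and then only in points fixed by the reflection exchanging them. So the map equal to $g^{-1}$ on each $g\Delta$ is a continuous retraction onto $\Delta$, and it carries each $C_i$ and $Y_{ij}$ into itself. Hence $C_i\cap\Delta$ is a nonempty closed connected subset of $C_i$, and $Y_{ij}\cap\Delta$ contains an arc $\alpha_{ij}$ from $C_i$ to $C_j$ that meets these circles only at its endpoints.

Let $\rho=st$. As $m\ge3$, the sets $\Delta$, $\rho\Delta$, and $\rho^2\Delta$ are disjoint. The three circles $C_i$ and the nine arcs $\rho^l\alpha_{ij}$, for $i<j$ and $l=0,1,2$, therefore form an embedded finite graph $\Theta$. Contracting each $C_i\cap\rho^l\Delta$ to a point gives the $3\times3$ toroidal grid, that is, the Cartesian product of two $3$--cycles. This simple graph has $9$ vertices, $18$ edges, and just $6$ triangles. A planar embedding would have $11$ regions, whose perimeters would total at least $6\cdot3+5\cdot4=38>2\cdot18$. So $\Theta$ is not planar.

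Now let $U\subseteq\bd\Sigma$ be open and nonempty. Since $\bd\Sigma$ has no local cut points, $U$ is not contained in $\Theta$. By Proposition~\ref{prop:Good} the open set $U\setminus\Theta$ contains a cap $H$ of some wall $M_r$. Then $\Theta$ lies in the opposite cap, so $r\Theta\subseteq H\subseteq U$.
\end{proof}

For planarity we use the same construction as \cite{DO01,HHS}.

\begin{prop}
If $n=4$, then $\bd\Sigma$ is planar.
\end{prop}

\begin{proof}
For each of the four triples $T\subset S$, adjoin to $W$ an involution that commutes with the elements of $T$ and satisfies no other relation. The nerve of the new Coxeter system is $K_4$ with its four $3$--cycles coned off, which is a $2$--sphere. Its Davis--Moussong complex is thus a piecewise Euclidean $\CAT(0)$ PL $3$--manifold, and has boundary $S^2$ by \cite[Thm.~3b.2]{DJ91}. It contains $\Sigma$ as a convex subcomplex, so the $1$--dimensional space $\bd\Sigma$ is a proper subspace of $S^2$.
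\end{proof}

\begin{prop}
If $n=4$, then $W$ acts as a reflection group on a convex subset of $\Hyp^3$, with a possibly ideal convex polytope as fundamental chamber.
\end{prop}

\begin{proof}
Let $V$ be the real vector space with basis $(e_s)_{s\in S}$ and symmetric form $B(e_s,e_t)=-\cos(\pi/m_{st})$, where $m_{ss}=1$. The generator $s$ acts on $V$ by $x\mapsto x-2B(x,e_s)e_s$.

We first show that $B$ has signature $(3,1)$. Let $p$ be an eigenvector of its matrix with eigenvalue $\mu\le0$, so that
\[
 (1-\mu)p_s=\sum_{t\ne s}\cos(\pi/m_{st})\,p_t\qquad\text{for all $s$.}
\]
These cosines lie in $[0,1)$, and for each $s$ at most one vanishes. If $p$ has a positive coordinate, the equation for the largest one shows that at least two others are positive, and then the equation for the remaining coordinate shows that all four are. Thus $p$ or $-p$ is strictly positive. No two such vectors are orthogonal for the usual dot product, so at most one eigenvalue is nonpositive, counting multiplicity. On the other hand, three generators generate an infinite group, so $B(x,x)\le0$ for some $x\ne0$ with a zero coordinate. If $B$ were positive semidefinite, $x$ would be an eigenvector with eigenvalue $0$, which we have just excluded. So the signature is $(3,1)$, and there is a strictly positive $p$ with $B(p,e_s)<0$ for all $s$.

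Let $V^+$ be the cone of vectors with nonnegative coordinates, and let $C=\{\,x\mid B(x,e_s)\le0\text{ for all $s$}\,\}$. By Tits's theorem \cite[\S\S5.4, 5.13, 6.2]{Hum90}, the representation is faithful and discrete, and $WC$ is a convex cone with fundamental chamber $C$. Moreover $w^{-1}e_s\in V^+$ whenever $sw$ is longer than $w$. In that case $swx-wx=-2B(x,w^{-1}e_s)e_s\in V^+$ for all $x\in C$. By induction, $wx\in x+V^+$ for all $x\in C$ and $w\in W$. Setting $\Pi=C\cap V^+$, we conclude that
\[
 W\Pi=WC\,\cap\bigcap_{w\in W}wV^+,
\]
so $W\Pi$ is convex and has fundamental chamber $\Pi$.

For $x\in\Pi$ we have $B(x,x)=\sum_s x_sB(x,e_s)\le0$. Thus the pointed polyhedral cone $\Pi$, which has $p$ in its interior, lies in one half of the closed light cone. It meets the corresponding sheet $\Hyp^3$ of the hyperboloid $B(x,x)=-1$ in a possibly ideal convex polytope. Each $s$ acts on $\Hyp^3$ as the reflection in a side of this polytope, because $p+sp$ is $B$--orthogonal to $e_s$ and satisfies the other inequalities defining $\Pi$ strictly. The required convex set is $W\Pi\cap\Hyp^3$.
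\end{proof}

\begin{thebibliography}{DHW23}

\bibitem[And58]{And58}
R.D. Anderson.
One-dimensional continuous curves and a homogeneity theorem.
\emph{Ann. of Math. (2)}, 68:1--16, 1958.

\bibitem[Ben92]{Ben92}
N.~Benakli.
\emph{Poly\`edres hyperboliques: passage du local au global}.
PhD thesis, Universit\'e Paris--Sud, 1992.

\bibitem[BH99]{BH99}
M.R. Bridson and A.~Haefliger.
\emph{Metric spaces of non-positive curvature}.
Springer, 1999.

\bibitem[BK13]{BK13}
M.~Bourdon and B.~Kleiner.
Combinatorial modulus, the combinatorial Loewner property, and Coxeter groups.
\emph{Groups Geom. Dyn.}, 7:39--107, 2013.

\bibitem[Bow01]{Bow01}
B.H. Bowditch.
Peripheral splittings of groups.
\emph{Trans. Amer. Math. Soc.}, 353:4057--4082, 2001.

\bibitem[Cap09]{Cap09}
P.-E. Caprace.
Buildings with isolated subspaces and relatively hyperbolic Coxeter groups.
\emph{Innov. Incidence Geom.}, 10:15--31, 2009.

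\bibitem[Cha95]{Cha95}
C.~Champetier.
Propri\'et\'es statistiques des groupes de pr\'esentation finie.
\emph{Adv. Math.}, 116:197--262, 1995.

\bibitem[CM11]{CM11}
C.H. Cashen and N.~Macura.
Line patterns in free groups.
\emph{Geom. Topol.}, 15:1419--1475, 2011.

\bibitem[Dan]{Dan}
D.~Danielski.
Right-angled Coxeter groups with Menger curve boundary.
arXiv:2006.02844.

\bibitem[Dav08]{Dav08}
M.W. Davis.
\emph{The geometry and topology of Coxeter groups}.
Princeton University Press, 2008.

\bibitem[DGP11]{DGP11}
F.~Dahmani, V.~Guirardel, and P.~Przytycki.
Random groups do not split.
\emph{Math. Ann.}, 349:657--673, 2011.

\bibitem[DHW23]{DHW23}
P.~Dani, M.~Haulmark, and G.~Walsh.
Right-angled Coxeter groups with non-planar boundary.
\emph{Groups Geom. Dyn.}, 17:127--155, 2023.

\bibitem[DJ91]{DJ91}
M.W. Davis and T.~Januszkiewicz.
Hyperbolization of polyhedra.
\emph{J. Differential Geom.}, 34:347--388, 1991.

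\bibitem[DK\'S]{DKS}
D.~Danielski, M.~Kapovich, and J.~\Swiatkowski.
Complete characterizations of hyperbolic Coxeter groups with \Sierpinski\ curve boundary and with Menger curve boundary.
arXiv:2110.01922.

\bibitem[DO01]{DO01}
M.W. Davis and B.~Okun.
Vanishing theorems and conjectures for the $\ell^2$--homology of right-angled Coxeter groups.
\emph{Geom. Topol.}, 5:7--74, 2001.

\bibitem[Dye]{Dye}
M.~Dyer.
Imaginary cone and reflection subgroups of Coxeter groups.
arXiv:1210.5206.

\bibitem[Eng95]{Eng95}
R.~Engelking.
\emph{Theory of dimensions, finite and infinite}.
Heldermann, 1995.

\bibitem[Hau18]{Hau18}
M.~Haulmark.
Boundary classification and two-ended splittings of groups with isolated flats.
\emph{J. Topol.}, 11:645--665, 2018.

\bibitem[HHS19]{HHS}
M.~Haulmark, G.C. Hruska, and B.~Sathaye.
Nonhyperbolic Coxeter groups with Menger boundary.
\emph{Enseign. Math.}, 65:207--220, 2019. Version with erratum: arXiv:1812.04649.

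\bibitem[HK05]{HK05}
G.C. Hruska and B.~Kleiner.
Hadamard spaces with isolated flats.
\emph{Geom. Topol.}, 9:1501--1538, 2005.

\bibitem[HR]{HR}
G.C. Hruska and K.~Ruane.
Connectedness properties and splittings of groups with isolated flats.
arXiv:1705.00784.

\bibitem[Hru04]{Hru04}
G.C. Hruska.
Nonpositively curved 2--complexes with isolated flats.
\emph{Geom. Topol.}, 8:205--275, 2004.

\bibitem[Hum90]{Hum90}
J.E. Humphreys.
\emph{Reflection groups and Coxeter groups}.
Cambridge University Press, 1990.

\bibitem[KK00]{KK00}
M.~Kapovich and B.~Kleiner.
Hyperbolic groups with low-dimensional boundary.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 33:647--669, 2000.

\bibitem[MR99]{MR99}
M.~Mihalik and K.~Ruane.
$\CAT(0)$ groups with non--locally connected boundary.
\emph{J. London Math. Soc. (2)}, 60:757--770, 1999.

\bibitem[Ota92]{Ota92}
J.-P. Otal.
Certaines relations d'\'equivalence sur l'ensemble des bouts d'un groupe libre.
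\emph{J. London Math. Soc. (2)}, 46:123--139, 1992.

\bibitem[PS09]{PS09}
P.~Papasoglu and E.~Swenson.
Boundaries and JSJ decompositions of $\CAT(0)$--groups.
\emph{Geom. Funct. Anal.}, 19:558--590, 2009.

\bibitem[Tra13]{Tra13}
H.C. Tran.
Relations between various boundaries of relatively hyperbolic groups.
\emph{Internat. J. Algebra Comput.}, 23:1551--1572, 2013.

\bibitem[Why58]{Why58}
G.T. Whyburn.
Topological characterization of the \Sierpinski\ curve.
\emph{Fund. Math.}, 45:320--324, 1958.

\end{thebibliography}

\end{document}
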